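\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bs}{Bs}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title[Nef vector bundles on quadrics]
{Nef vector bundles on quadrics with first Chern class at most three}
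\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J60; Secondary 14J45}
\keywords{nef vector bundles, global generation, Fano bundles, quadrics}

\begin{document}
\begin{abstract}
Over an algebraically closed field of characteristic zero, we prove that every
nef vector bundle with first Chern class at most three on a smooth quadric of
dimension $n\geq 3$ is globally generated, and that the bound three is optimal
for $n=3$ and $n=4$. For every $n\geq 4$ we classify these bundles.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Q^n$ be a smooth quadric of dimension $n\geq 3$ over an algebraically
closed field $K$ of characteristic zero. The nef vector bundles on $\Q^n$ with
$c_1\leq 1$ were determined by Peternell, Szurek and Wi\'sniewski \cite{PSW}.
Ohno settled the case $c_1=2$, in \cite{Oh3} for $n=3$ and in \cite{Oh4} for
$n\geq 4$. All the bundles in these lists are globally generated.

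The published results for $c_1=3$ need further hypotheses. On $\Q^3$, Fukuoka,
Hara and Ishikawa \cite{FHI} proved global generation for nef bundles that are
also big, and Ballico, Huh and Malaspina \cite{BHM14} described the globally
generated bundles of rank two. For $n\geq 4$ the case of rank two is due to
Ancona, Peternell and Wi\'sniewski \cite{APW}. See \cite{FHI25,Tak} for recent
work on weak Fano bundles of rank two.

Here we treat $c_1\leq 3$ in every rank and dimension, with no assumption of
bigness. On $\Q^3$ and $\Q^4$ this turns out to be the exact range in which
nefness implies global generation.

\begin{thm}\label{main1}
\begin{enumerate}
\item Every nef vector bundle on $\Q^n$, $n\geq 3$, with $c_1\leq 3$ is globally
generated.
\item If $\cE$ is a nef vector bundle of rank $r$ on $\Q^3$ with $c_1=3$, and
$\cE$ is not big, then there is an exact sequence
\[0\to\cN^\vee\to\cO^{\oplus r+2}\to\cE\to 0,\]
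where $\cN$ is a globally generated vector bundle of rank two.
\item For $n=3,4$ and every $d\geq 4$, there is a nef vector bundle on $\Q^n$
with $c_1=d$ which is not globally generated.
\end{enumerate}
\end{thm}

For a globally generated bundle $\cF$, let $\cF^\dagger$ be the dual of the
kernel of the evaluation map $H^0(\cF)\otimes\cO\to\cF$. It is globally
generated, and it has the same first Chern class as $\cF$.

\begin{thm}\label{main2}
Let $\cE$ be a vector bundle on $\Q^n$, $n\geq 4$, with $c_1\leq 3$. Then $\cE$
is nef if and only if there is an exact sequence
\[0\to\cO^{\oplus k}\to\cE_1\oplus\dots\oplus\cE_m\oplus\cO^{\oplus l}
\to\cE\to 0\qquad(k,l,m\geq 0)\]
in which each $\cE_i$ is $\cF$ or $\cF^\dagger$ for one of the following bundles
$\cF$:
\begin{enumerate}
\item $\cO(1)$, $\cO(2)$ or $\cO(3)$;
\item a spinor bundle $\cS$, where $n=4$, $5$ or $6$;
\item $\cS(1)$, where $n=4$;
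\item $\cC(2)$, where $n=4$ or $5$, and $\cC$ is a stable bundle of rank two
with $c_1=-h$ and $c_2=h^2$;
\item $\Sym^2\cS$, where $n=4$;
\item $\pi_p^*(\Omega_{\PP^4}(2))$, where $n=4$ and $\pi_p:\Q^4\to\PP^4$ is the
projection from a point $p\notin\Q^4$;
\item the cohomology, of rank four, of a monad
\[\cO(1)^\dagger\to\cS'^{\oplus 4}\oplus\cS''\to\cO(1),\]
where $n=4$, $\cS'$ and $\cS''$ are the two spinor bundles in either order, and
$\cS'^{\oplus 4}=\Hom(\cS',\cO(1))\otimes\cS'\to\cO(1)$ is the evaluation map.
\end{enumerate}
\end{thm}

Every case occurs; a monad as in (7) is written down in Section~\ref{examples}.
Theorem~\ref{main1}~(1) contains the global generation statement of \cite{Oh3},
which we do not use. It shows that on $\Q^3$ the classification of nef bundles
with $c_1\leq 3$ is the same problem as that of globally generated ones; for the
latter problem with $c_1\leq 2$, see \cite{BHM14,BHM16}. The case $n=3$ might
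suggest that nef bundles are globally generated whenever $c_1\leq n$, but
Theorem~\ref{main1}~(3) disproves this on $\Q^4$. We do not determine the optimal
bound for $n\geq 5$, and we do not list the big bundles with $c_1=3$ on $\Q^3$.

Our method is to study the map defined by the tautological divisor of $\PP(\cE)$
when this divisor is not big. On $\Q^3$ we exclude base points by Koll\'ar's
vanishing theorem and a count of the connected components of a degeneracy locus.
On $\Q^4$ the obstruction to lifting sections from $\Q^3$ is $H^1(\cE(-1))$. If
it is non-zero, then $\PP(\cE)$ is fibred in conics over a del Pezzo variety of
degree $2$, $5$ or $3$, and these three degrees lead to Cases (5), (6) and (7).

Section~\ref{prelim} collects the results that we quote. Sections~\ref{examples}
and \ref{HRR} contain the examples and the Riemann--Roch formulas, and
Section~\ref{key} contains three lemmas on intermediate cohomology. The two main
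cases are treated in Sections~\ref{three} and \ref{four}. The proofs of the
theorems are completed in Sections~\ref{rest} and \ref{sharp}.

\subsection{Notation and conventions}
Results that were published over $\mathbb{C}$ are applied over $K$ by the
Lefschetz principle. The hyperplane class of $\Q^n$ is $h$, and we write $c_1=d$
for $c_1=dh$. As in \cite{Oh3}, spinor bundles are taken to be globally
generated; their rank is $2^{\lfloor (n-1)/2\rfloor}$, and $c_1$ is half the
rank. We put $H^q_*(\cF)=\bigoplus_tH^q(\cF(t))$. A sheaf is \emph{acyclic} if
all its cohomology groups, including $H^0$, vanish. For a vector bundle $\cE$ of
rank $r$ with $c_1=d$ we use the following notation.
\begin{itemize}
\item $Y=\PP(\cE)$ is the bundle of one-dimensional quotients, $\xi$ is its
tautological divisor, and $H$ is the pull-back of $h$. Thus
$-K_Y=r\xi+(n-d)H$. We call $\cE$ nef or big if $\xi$ is so.
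\item The Segre classes are defined by $\sum s_k=1/c(\cE^\vee)$, and
$\sigma_k=s_kh^{n-k}=\xi^{r-1+k}H^{n-k}$.
\item If $n=4$, then $a$ and $b$ are the degrees of $s_2$ on planes of the two
families. Thus $\sigma_2=a+b$.
\end{itemize}

\section{Preliminaries}\label{prelim}
Let $\cE$ be a nef bundle on $\Q^n$ with $c_1=d$. Quotient bundles, extensions
and exterior powers of nef bundles are nef, and the Schur polynomials of $\cE$
are non-negative \cite[\S\S6.2, 8.3]{Laz}. The divisor $\xi+H$ is ample. Writing
$2\xi=(\xi+H)+(\xi-H)$, we see that
\begin{equation}\label{big}
H^0(\cE(-1))\neq 0\ \text{ implies }\ \sigma_n>0 .
\end{equation}
We have $\xi+tH=K_Y+(r+1)\xi+(t+n-d)H$. The Kodaira and Kawamata--Viehweg
vanishing theorems \cite[Example 4.3.7]{Laz} therefore give
\begin{align}
H^q(\cE(t))&=0&&\text{for $q>0$ and $t>d-n$;}\label{V1}\\
H^q(\cE(d-n))&=0&&\text{for $q>n-k$, if $\sigma_k>0$.}\label{V2}
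\end{align}
From \cite{PSW} we need two facts. A nef bundle with $c_1=0$ is trivial. For
$n\geq 4$, a nef bundle of rank two with $c_1=1$ is $\cO(1)\oplus\cO$ or a spinor
bundle on $\Q^4$.

\begin{lemma}\label{quotient}
Let $\cG$ be a torsion-free quotient of $\cE$. Then $c_1(\cG)\geq 0$, and if
equality holds, $\cG$ is a trivial bundle. In particular a non-zero map
$\cE\to\cO$ is surjective. Its kernel is nef.
\end{lemma}
\begin{proof}
If $\cG$ has rank $k$, we have a non-zero map
$\bigwedge^k\cE\to\cO(c_1(\cG))$. Restrict it to a curve joining any given point
to a general one. We find that $c_1(\cG)\geq 0$, and that the map is surjective
if $c_1(\cG)=0$. In that case it defines a section of the Grassmann bundle of
$\cE$, that is, a locally free quotient. This quotient agrees with $\cG$
generically, hence everywhere. So $\cG$ is a nef bundle with $c_1=0$. Finally,
the kernel of a surjection $\cE\to\cO$ is a quotient of $\bigwedge^2\cE$.
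\end{proof}

We call a globally generated bundle $\cE$ \emph{normalized} if
$H^0(\cE^\vee)=H^1(\cE^\vee)=0$. The following reduction is taken from
\cite[\S1]{ACM}, where $\cE^\dagger$ is written $P(\cE)$. Given a globally
generated $\cE$, split off its trivial summands and form the universal extension
of the rest by a trivial bundle. This gives an exact sequence
\begin{equation}\label{normal}
0\to\cO^{\oplus k}\to\cE_0\oplus\cO^{\oplus l}\to\cE\to 0
\end{equation}
with $\cE_0$ normalized. The bundle $\cE^\dagger$ is always normalized, and
$c_k(\cE^\dagger)=s_k(\cE)$, $s_k(\cE^\dagger)=c_k(\cE)$. On normalized bundles,
$\dagger$ is an involution which commutes with direct sums.

For an exact sequence $0\to\cN^\vee\to\cO^{\oplus m}\to\cE\to 0$ of vector
bundles on $\Q^4$, Serre duality gives
\begin{equation}\label{dual}
H^q(\cE(t))\cong H^{3-q}(\cN(-4-t))^\vee
\quad\text{if $q\in\{1,2\}$ or $-3\leq t\leq -1$.}
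\end{equation}

We shall also use the following theorems.

\begin{thm}[{\cite[Theorem 1.7]{FHI}, for $\Q^3$}]\label{FHI}
A nef and big vector bundle on $\Q^3$ with $c_1=3$ is globally generated.
\end{thm}

\begin{thm}[{\cite[Main Theorem]{APW}}]\label{APW}
Let $\cE$ be a bundle of rank two on $\Q^n$, $n\geq 4$, such that $\PP(\cE)$ is
Fano. Then $\cE$ is a sum of line bundles, a twist of a spinor bundle on $\Q^4$,
or a twist of a bundle $\cC$ as in Theorem~\ref{main2}~(4).
\end{thm}

\begin{thm}[\cite{BEH,Kn}]\label{ACMbundles}
A vector bundle $\cA$ on $\Q^n$ with $H^q_*(\cA)=0$ for $0<q<n$ is a sum of line
bundles and twisted spinor bundles. A vector bundle $\cA$ such that
$\cA(-1),\dots,\cA(-n)$ are acyclic is a sum of spinor bundles.
\end{thm}

\begin{thm}[{\cite[I, Theorem 2.1; II, Theorem 3.1]{Kol}}]\label{Kollar}
Let $g:Y'\to Z$ be a surjective morphism of projective varieties with $Y'$
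smooth. Then $H^i(g_*\omega_{Y'}\otimes\cL)=0$ for $i>0$ and every ample line
bundle $\cL$ on $Z$. Moreover $H^i(g_*\omega_{Y'})$ is a direct summand of
$H^i(\omega_{Y'})$ for all $i$.
\end{thm}

\begin{thm}[\cite{Amb}]\label{ladder}
Let $Z$ be a projective variety of dimension $m\geq 2$ with canonical
singularities, and let $A$ be an ample Cartier divisor with $-K_Z\sim(m-1)A$. If
$A^m\geq 2$, then $|A|$ has no base points.
\end{thm}
Indeed, the Main Theorem of \cite{Amb} gives a ladder of members of $|A|$ which
ends in a smooth elliptic curve. All sections of $A$ on this curve lift to $Z$,
and $A$ has degree $A^m$ on it.

\section{Some basic properties of the bundles in Theorem~\ref{main2}}
\label{examples}
Write $\Q^4=G(2,V)$ with $\dim V=4$, and let $\cU\subset V\otimes\cO$ be the
tautological subbundle. We may take
\begin{gather*}
\cS'=V/\cU,\qquad
\cS''=\cU^\vee\cong\textstyle\bigwedge^3V/(\bigwedge^2\cU\wedge V),\\
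\cO(1)=\textstyle\bigwedge^2V/(\cU\wedge V),\qquad
\cO(1)^\dagger=\bigwedge^2V/\bigwedge^2\cU .
\end{gather*}
The evaluation map $\epsilon:V\otimes\cS'\to\cO(1)$ is the exterior product. Its
kernel has rank seven and contains the subbundle $\Sym^2V/\Sym^2\cU$. Hence
\begin{equation}\label{kernel}
\ker\epsilon\cong(\Sym^2\cS'')^\dagger .
\end{equation}

\begin{lemma}\label{exist}
Monads as in Theorem~\ref{main2}~(7) exist. All the bundles $\cF$ and
$\cF^\dagger$ in Theorem~\ref{main2} are globally generated, normalized and
indecomposable.
\end{lemma}
\begin{proof}
Choose $v\in V$ and $\lambda\in V^\vee$ with $\lambda(v)=1$, and define
$\gamma\in GL(V)$ by $\gamma x=\frac12x-\lambda(x)v$. The map
\[\alpha:\cO(1)^\dagger\to V\otimes\cS',\qquad
x\wedge y\mapsto\gamma x\otimes\bar y-\gamma y\otimes\bar x,\]
is injective on every fibre, because
$\bigwedge^2V\cap(V\otimes\cU)=\bigwedge^2\cU$. Exterior product with $v$ induces
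$\beta:\cO(1)^\dagger\to\cS''$, and contraction with $\lambda$ induces
$\iota_\lambda:\cS''\to\cO(1)$. Since
\[\gamma x\wedge y-\gamma y\wedge x=\iota_\lambda(v\wedge x\wedge y),\]
the maps $(\alpha,-\beta)$ and $(\epsilon,\iota_\lambda)$ form a monad.

For the second assertion it suffices to consider $\cF$. Cases (1), (2), (3) and
(5) are irreducible homogeneous bundles, and Bott's theorem applies. In Case (4),
$\cC$ is a Cayley bundle if $n=5$, and $\cC(1)$ has a section vanishing on two
disjoint planes if $n=4$. In both cases $\cC(2)$ is globally generated, and its
dual $\cC(-1)$ has $H^0=H^1=0$; see \cite[\S2]{APW} and \cite{Ott}. The bundle in
Case (6) is normalized because $\pi_{p*}\cO=\cO\oplus\cO(-1)$.

In Case (7), the kernel of the second map is an extension of $\cS''$ by
$\ker\epsilon$. It is globally generated by \eqref{kernel} and \eqref{V1}, and
hence so is $\cF$. The duals of the three terms of the monad are acyclic, so
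$\cF$ is normalized. Finally, $H^1(\cF(-1))\neq 0$ in Cases (6) and (7). By
\eqref{V1}, these bundles are not sums of nef bundles with $c_1\leq 2$. As they
have no trivial summand, they are indecomposable.
\end{proof}

\section{Hirzebruch--Riemann--Roch formulas}\label{HRR}
Let $\cE$ be a vector bundle of rank $r$ with $c_1=3$. On $\Q^3$ the formula of
\cite[\S4]{Oh3} becomes
\begin{equation}\label{RR3}
\chi(\cE)=r+2+\tfrac12\sigma_3 .
\end{equation}
On $\Q^4$ put $\chi_t=\chi(\cE(-t))$ and $p_k=k!\,\mathrm{ch}_k(\cE)h^{4-k}$.
Since $12\chi(\cO(t-1))=t^4+4t^3+5t^2+2t$, we have
$24\chi_1=p_4+4p_3+5p_2+2p_1$. Newton's identities give
\begin{gather*}
p_1=6,\qquad p_2=2\sigma_2-18,\qquad p_3=3\sigma_3-9\sigma_2+54,\\
p_4=4\sigma_4-12\sigma_3-2(a^2+b^2)+36\sigma_2-162 .
\end{gather*}
Therefore
\begin{equation}\label{RR4}
12\chi_1=2\sigma_4-(a-2)(a-3)-(b-2)(b-3).
\end{equation}
Restricting $\cE(-1)$ to $\Q^3$, to $\Q^2$ and to a conic, we obtain
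\begin{equation}\label{diff}
\begin{aligned}
\chi_1-\chi_2&=5-\sigma_2+\tfrac12\sigma_3,\\
\chi_1-2\chi_2+\chi_3&=\sigma_2-9,\\
\chi_1-3\chi_2+3\chi_3-\chi_4&=6-r .
\end{aligned}
\end{equation}
For bundles with any first Chern class, the number $a-b$ is additive in exact
sequences, because $s_2=c_1^2/2+\mathrm{ch}_2$. It is $0$ for line bundles, and
it is $1$ and $-1$ for the two spinor bundles.

\section{Key Lemmas}\label{key}
\begin{lemma}\label{Koszul}
Let $\cE$ be a nef bundle of rank $r\geq 3$ on $\Q^4$ with $c_1=3$ and
$\Hom(\cE,\cO)=0$. Let $\eta\in H^1(\cE(-2))$ be non-zero, and let $W$ be the
space of linear forms which annihilate $\eta$. Then $\dim W\leq 5$. If
$\dim W=5$ and $r\geq 4$, then $\cE\cong\pi_p^*(\Omega_{\PP^4}(2))$ for some
$p\notin\Q^4$.
\end{lemma}
\begin{proof}
Put $w=\dim W$, and suppose that $w=6$, or that $w=5$ and $r\geq 4$. The base
locus of $W$ on $\Q^4$ is empty or one point. We work on its complement $U$;
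this does not change $H^q$ of a vector bundle for $q\leq 2$. Consider
\[0\to\Omega\to W\otimes\cO_U\to\cO_U(1)\to 0 .\]
The map $W\otimes\cO\to\cO(1)$ lifts to the extension of $\cO(1)$ by $\cE(-1)$
defined by $\eta$. So $\eta$ is the push-out of the sequence above along a map
$u:\Omega\to\cE(-1)$. In particular $u$ does not factor through a sum of line
bundles. Let $\cI\subset\cE(-1)$ be the saturation of its image. It is reflexive,
so its rank $k$ is at least $2$. Put $c=c_1(\cI)$ and $j=w-1-k$. By
Lemma~\ref{quotient},
\begin{equation}\label{cbound}
c\leq 3-k,\quad\text{with equality only if $k=r$.}
\end{equation}
Moreover $\bigwedge^ku$ gives a non-zero section of
$(\bigwedge^k\Omega^\vee)(c)\cong(\bigwedge^j\Omega)(c+1)$.

Suppose that $j=0$. Then $c\geq -1$, and \eqref{cbound} forces $w=5$, $k=r=4$ and
$c=-1$. Hence $u$ is an isomorphism on $U$, and by reflexivity $\cE(-1)$ is the
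kernel of $W\otimes\cO\to\cO(1)$ on all of $\Q^4$. The cokernel of the latter map
has finite length and homological dimension at most two, so it is zero. Thus $W$
defines a projection $\pi_p$, and $\cE\cong\pi_p^*(\Omega_{\PP^4}(2))$.

Suppose that $j\geq 1$. We shall derive a contradiction. The Koszul map
$\bigwedge^jW\to\bigwedge^{j-1}W\otimes W$ is injective, so
$H^0(\bigwedge^j\Omega)=0$. Therefore every subsheaf of rank $k$ of $\Omega^\vee$
has $c_1\leq 0$. In particular $c\geq 0$. Now \eqref{cbound} shows that $c=0$,
and that either $k=2$, or $k=r=3$ and $w=6$. In both cases
$H^i(U,\cO(-i))=0$ for $1\leq i\leq k$. By the resolution
\[0\to\cO(-k)\to\dots\to\textstyle\bigwedge^{k-1}W^\vee\otimes\cO(-1)
\to\bigwedge^kW^\vee\otimes\cO\to\bigwedge^k\Omega^\vee\to 0,\]
our section comes from a non-zero $\omega\in\bigwedge^kW^\vee$. The vector
$\omega$ is decomposable modulo $x$ for every non-zero $x\in W^\vee$ which
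represents a point of $U$.

We claim that $\omega$ is decomposable. If $k=2$, then
$\omega\wedge\omega\wedge x=0$ for all $x$ in a spanning set, so
$\omega\wedge\omega=0$. If $k=3$, identify $\omega$ with
$\omega'\in\bigwedge^3W$, and let $q$ be the equation of $\Q^4$. The contraction
$\iota_x\omega'$ is decomposable when $q(x)=0$. Hence
$\iota_x\omega'\wedge\iota_x\omega'=q(x)\theta$ for a fixed
$\theta\in\bigwedge^4W$. Applying $\iota_x$ shows that $\theta=0$. Thus the
$\iota_x\omega'$, $x\in W^\vee$, form a linear space of decomposable bivectors.
Such a space lies in $e\wedge W$ for some $e\neq 0$, or in $\bigwedge^2W'$ with
$\dim W'=3$. In the first case $e\wedge\omega'=0$, and
$x(e)\omega'=\iota_x(e\wedge\omega')+e\wedge\iota_x\omega'=0$ for all $x$, which
is absurd. In the second case $\omega'\in\bigwedge^3W'$. This proves the claim.

The factors of $\omega$ define a subsheaf $\cO^{\oplus k}\subset\Omega^\vee$
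which has the same saturation as $\cI^\vee$. Both subsheaves are reflexive with
$c_1=0$, and their saturation has $c_1\leq 0$. So both are equal to it. Hence
$\cI$ is trivial, a contradiction.
\end{proof}

\begin{lemma}\label{pair}
Let $0\to\cN^\vee\to\cO^{\oplus m}\to\cE\to 0$ be an exact sequence of vector
bundles on $\Q^4$ with $c_1(\cE)=3$, $c_3(\cE)\neq 0$ and $c_3(\cN)\neq 0$. If
$H^1(\cE(-1))=H^1(\cN(-1))=0$, then $H^1_*(\cE)=H^2_*(\cE)=0$.
\end{lemma}
\begin{proof}
We have $H^1(\cE(t))=0$ for $t\geq -1$, by \eqref{V1} and the hypothesis. After
its trivial summands are removed, $\cE$ still has rank at least three, so
$H^1(\cE(-2))=0$ by Lemma~\ref{Koszul}. Since $s_3(\cN)=c_3(\cE)\neq 0$,
\eqref{V1} and \eqref{V2} give $H^2(\cN(t))=0$ for $t\geq -1$. By \eqref{dual},
this says that $H^1(\cE(t))=0$ for $t\leq -3$. Thus $H^1_*(\cE)=0$. By symmetry
$H^1_*(\cN)=0$, and then $H^2_*(\cE)=0$ by \eqref{dual}.
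\end{proof}

\begin{lemma}\label{split}
Let $\cE$ be a normalized bundle on $\Q^n$, $n\geq 4$, with $c_1\leq 3$ and
$H^q_*(\cE)=0$ for $1\leq q\leq n-2$. Then $\cE$ is a sum of bundles $\cF$ and
$\cF^\dagger$ with $\cF$ in Cases (1)--(3) of Theorem~\ref{main2}.
\end{lemma}
\begin{proof}
We use Horrocks' method of killing cohomology. Non-zero homogeneous generators
of $H^1_*(\cE^\vee)$ define an extension
\[0\to\cL\to\cA\to\cE\to 0,\]
in which $\cL$ is a sum of non-trivial line bundles and $H^1_*(\cA^\vee)=0$.
Then $H^q_*(\cA)=0$ for $0<q<n$. By Theorem~\ref{ACMbundles} we can write
$\cA=\cA_+\oplus\cA_0\oplus\cA_-$, where the three terms are sums of positive,
zero and negative twists of $\cO$ and of spinor bundles. In the same way write
$\cL=\cL_+\oplus\cL_-$. Then $\cL_+$ is a subbundle of $\cA_+$.

All sections of $\cE$ lift to $\cA$, and $H^0(\cA_-)=0$. Hence
$\cA_+\oplus\cA_0\to\cE$ is surjective, and therefore so is $\cL_-\to\cA_-$.
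Denote the kernel of the last map by $\cB^\vee$. We obtain
\[0\to\cB^\vee\to\cA'\to\cE\to 0,\qquad\cA'=(\cA_+/\cL_+)\oplus\cA_0,\]
and $c_1(\cA')+c_1(\cB)\leq 3$. Let $\cG$ be $\cB$ or $\cA_+/\cL_+$. Then
$\cG(-1)$ is globally generated, and its rank and first Chern class add up to at
most three. By the facts quoted from \cite{PSW}, $\cG$ is a sum of ample line
bundles, or $n=4$ and $\cG\cong\cS(1)$.

The multiplication $H^0(\cB)\otimes H^0(\cA')\to H^0(\cB\otimes\cA')$ is
surjective. Indeed, the module $H^0_*(\cA')$ is generated in degrees $\leq 0$,
and $\cA'$ is trivial if $\cB\cong\cS(1)$. So $\cB^\vee\to\cA'$ factors through
$H^0(\cB)^\vee\otimes\cO$. The cokernel of
$\cB^\vee\to\cA'\oplus(H^0(\cB)^\vee\otimes\cO)$ is therefore
$\cA'\oplus\cB^\dagger$. This cokernel is also an extension of $\cE$ by a trivial
bundle, which splits because $H^1(\cE^\vee)=0$. Thus $\cE$ is a direct summand of
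$\cA'\oplus\cB^\dagger$. We conclude by Lemma~\ref{exist} and the Krull--Schmidt
theorem.
\end{proof}

\section{The case where $n=3$ and $\cE$ is not big}\label{three}
This section proves Theorem~\ref{main1}~(2) in the following form.

\begin{prop}\label{nonbig}
Let $\cE$ be a nef bundle of rank $r$ on $X=\Q^3$ with $c_1=3$ and $\sigma_3=0$.
Then $H^1(\cE)=0$, and $\cE$ is generated by $r+2$ global sections.
\end{prop}

Note that $r\geq 2$. We use induction on $r$. If there is a non-zero map
$\cE\to\cO$, then the proposition holds for its kernel $\cE'$ by
Lemma~\ref{quotient} and induction. So $\cE\cong\cE'\oplus\cO$, and we are done.
From now on we assume that $\Hom(\cE,\cO)=0$.

\subsection{Suppose that $H^2(\cE)\neq 0$}
We argue with Bogomolov's inequality, in the manner of Mumford and Reider. By
\eqref{V2} we have $s_2=0$. Serre duality gives a non-split extension
\[0\to\cO(-3)\to\cP\to\cE\to 0,\]
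and $c_1(\cP)=c_2(\cP)=0$. We claim that $\cP$ is slope semistable.

If not, $\cP$ has a semistable torsion-free quotient $\cB_0$, of rank $k$ say,
with $c_1(\cB_0)=-e<0$. By Lemma~\ref{quotient}, the map $\cO(-3)\to\cB_0$ is
non-zero, and its cokernel has $c_1=3-e\geq 0$. Put $\cB=\cB_0^{\vee\vee}$, and
let $S\subset X$ be a general hyperplane section. Then $\cB|_S$ is locally free,
and $\cE|_S\to\cB|_S/\cO_S(-3)$ is surjective outside a finite set. Let $\zeta$
be the tautological divisor of $\PP(\cB|_S)$. The divisor
$D=\PP(\cB|_S/\cO_S(-3))$ has class $\zeta+3H$. On a curve in $D$ which is not
contained in a fibre, there is a non-zero map from the pull-back of $\cE$ to
$\cO(\zeta)$. Hence $\zeta|_D$ is nef. Bogomolov's inequality now gives
\[0\leq\zeta^k(\zeta+3H)=2e(e-3)-c_2(\cB)h\leq 2e(e-3)-\frac{k-1}{k}e^2 .\]
So $e=3$ and $k=1$. Then $\cB\cong\cO(-3)$ and the extension splits. This
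contradiction proves the claim.

A semistable bundle with $c_1=c_2=0$ is an iterated extension of unitary flat
bundles \cite[Theorem 2]{Sim}. Since $X$ is simply connected and $H^1(\cO)=0$, we
get $\cP\cong\cO^{\oplus r+1}$. Proposition~\ref{nonbig} follows in this case.

\subsection{Suppose that $H^2(\cE)=0$}
Put $V=H^0(\cE)$. By \eqref{V2} and \eqref{RR3},
\begin{equation}\label{h0}
\dim V=r+2+h^1(\cE).
\end{equation}
By \eqref{big} we have $H^0(\cE(-1))=0$. So no member of $|\xi|$ has a component
pulled back from $X$, and consequently
\begin{equation}\label{prime}
\text{every member of $|\xi|$ is a prime divisor.}
\end{equation}
Let $Z\subset\PP(V)$ be the closure of the image of
$\phi:Y\setminus\Bs|\xi|\to\PP(V)$. Let $\cF\subset\cE$ be the subsheaf generated
by $V$, and let $\rho$ be its rank. Choose a birational morphism $\mu:X'\to X$,
with $X'$ smooth and projective, such that $\cF'=\mu^*\cF/\text{torsion}$ is
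locally free. Put $Y'=\PP(\cF')$. The sections in $V$ define a surjective
morphism $g:Y'\to Z$. Over a dense open subset $X^\circ\subset X$, the map $\mu$
is an isomorphism, $\cF$ is a subbundle of $\cE$, and $\phi$ is the composite of
the linear projection $\PP(\cE)\dashrightarrow\PP(\cF)$ with $g$.

\smallskip
\emph{Step 1: $\dim Z\geq\rho+1$.}
The linear spaces $\PP(\cF_x)$, $x\in X^\circ$, have dimension $\rho-1$ and sweep
out a dense subset of $Z$. They have codimension at least two in $\PP(V)$ by
\eqref{h0}. As $Z$ spans $\PP(V)$, we have $\dim Z\geq\rho$. Suppose that equality
holds, and take $\PP(\cF_x)$ through a general point of $Z$. Its preimage under
$\phi$ contains a divisor. Two independent sections of $\cO(\xi)$ vanish on this
divisor, contrary to \eqref{prime}.

\smallskip
\emph{Step 2: $\dim Z=\rho+1$, and the components of a general fibre of $g$ are
curves of positive genus.}
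Let $z\in Z$ be general, and let $\Phi\subset Y$ be the closure of a component of
$\phi^{-1}(z)$. On a resolution of $\phi$, the pull-back of $\xi$ is the sum of
the free moving part $M$ and an effective divisor. Since $\xi$ and $M$ are nef,
$0\leq\xi^{r+2-j}M^j\leq\xi^{r+2}=0$ for all $j$. Taking $j=\dim Z$, we get
\begin{equation}\label{degzero}
\xi^{\dim\Phi}\cdot\Phi=0 .
\end{equation}
The variety $\Phi$ projects to a component $T$ of $g^{-1}(z)$. This $T$ is smooth,
embeds in $X'$ and meets $X^\circ$, and $\dim T\leq 1$ by Step 1. Let
$V_z\subset V$ be the hyperplane corresponding to $z$. The fibre of $\Phi$ over
$x\in T\cap X^\circ$ is the projective space of the cokernel of $V_z\to\cE_x$. If
$T$ were a point, $\Phi$ would have $\xi$-degree one. So $T$ is a curve.

Let $\cG$ be the cokernel of $V_z\otimes\cO_T\to\mu^*\cE|_T$ modulo torsion. Then
$\PP(\cG)$ maps birationally onto $\Phi$, so the nef bundle $\cG$ has degree zero
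by \eqref{degzero}. If $T$ were rational, $\cG$ would be trivial. As $z$ varies,
we would obtain a bounded covering family of rational curves on $Y$ on which
$-K_Y=r\xi$ has degree zero. This is impossible, because a general member of a
covering family is free.

\smallskip
\emph{Step 3: $\rho=r$, and the support of $\cE/\cF$ has dimension at most one.}
Put $e=c_1(\cF)$, and suppose that $e\leq 2$. By Step 2, the sheaf
$\cK=g_*\omega_{Y'}$ has support $Z$. So $\chi(\cK(j))$ is a polynomial of degree
$\rho+1$ in $j$. We have $H^0(\cK(j))=0$ for $1\leq j<\rho$, by restriction to the
fibres of $Y'\to X'$. For $j=\rho$ and $j=\rho+1$ we have
\begin{align*}
H^0(\cK(j))&=H^0(X',\omega_{X'}\otimes\det\cF'\otimes\Sym^{j-\rho}\cF')\\
&\subset H^0(X,(\Sym^{j-\rho}\cE)(e-3))=0 .
\end{align*}
The inclusion is obtained by restricting to the open subset of $X$ over which
$\mu$ is an isomorphism and $\cF$ is locally free; its complement has codimension
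at least two. By Theorem~\ref{Kollar}, it follows that $\chi(\cK(j))=0$ for
$1\leq j\leq\rho+1$. Moreover $Y'$ is rational of dimension $\rho+2$, so
$H^i(\omega_{Y'})=0$ for $i\leq\dim Z$. Theorem~\ref{Kollar} then gives
$\chi(\cK)=0$ as well. The polynomial has $\rho+2$ roots, a contradiction.

Thus $c_1(\cE/\cF)\leq 0$. By Lemma~\ref{quotient} and the assumption
$\Hom(\cE,\cO)=0$, the sheaf $\cE/\cF$ is torsion. Since its first Chern class is
not positive, its support contains no divisor.

\smallskip
\emph{Step 4: $\cE$ is globally generated, and $Z$ has minimal degree.}
Now each $\Phi$ is a curve with $\xi\cdot\Phi=0$ which is not contained in
$\Bs|\xi|$. It is therefore disjoint from $\Bs|\xi|$. So a general fibre of $\phi$
is closed in $Y$.

Let $W\subset V$ be a general subspace of dimension $r+1=\dim Z$. Its base locus
in $Y$ is the disjoint union of $\Bs|\xi|$ and of $\deg Z$ general fibres of
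$\phi$. This base locus maps onto the degeneracy scheme $C$ of
$W\otimes\cO\to\cE$, and the fibres of this map are linear spaces. Hence $C$ has
at least $\deg Z$ connected components, and at least $\deg Z+1$ if
$\Bs|\xi|\neq\emptyset$. By Step 3, $C$ has dimension one. So the Hilbert--Burch
complex
\[0\to\cE^\vee(-3)\to W^\vee\otimes\cO(-3)\to\cI_C\to 0\]
is exact. It gives $h^1(\cI_C)=h^2(\cE^\vee(-3))=h^1(\cE)$. Using \eqref{h0}, we
obtain
\[h^0(\cO_C)=1+h^1(\cE)=1+\operatorname{codim}Z\leq\deg Z .\]
We conclude that $\Bs|\xi|=\emptyset$ and that $\deg Z=1+\operatorname{codim}Z$.

\smallskip
\emph{Step 5: $Z=\PP(V)$.}
A variety of minimal degree is a linear space, a quadric, a rational normal
scroll, or a cone over the Veronese surface \cite{EH}. Those of codimension at
least two lie on a quadric of rank at most four. Such a quadric would give a
non-trivial relation $v_1v_2=v_3v_4$ between sections of $\cO(\xi)$, contrary to
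\eqref{prime}.

It remains to exclude the case where $Z$ is a quadric hypersurface of rank at
least five. It contains the linear spaces $\PP(\cE_x)$, which have codimension
three in $\PP(V)$. So its rank is five or six, and these linear spaces are
maximal. Each family of maximal linear spaces on such a quadric is parametrized
by $\PP^3$, with Pl\"ucker line bundle $\cO_{\PP^3}(2)$. Thus $\det\cE=\cO(3)$
would be a square, which is false.

Hence $\dim V=r+2$, and $h^1(\cE)=0$ by \eqref{h0}. This completes the proof of
Proposition~\ref{nonbig}.\qed

\section{The case where $n=4$ and $H^1(\cE(-1))\neq 0$}\label{four}
\begin{prop}\label{conic}
Let $\cE$ be a nef bundle on $\Q^4$ with $c_1=3$ and $H^1(\cE(-1))\neq 0$. Then
$\cE$ is globally generated, $\sigma_4=0$, $h^1(\cE(-1))=1$, and
$h^q(\cE(-1))=0$ for $q\neq 1$. Up to exchanging $a$ and $b$,
\[(a,b,\sigma_3)=(2,6,4),\quad(3,6,6)\quad\text{or}\quad(5,5,10).\]
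\end{prop}
\begin{proof}
By \eqref{V2} we have $\sigma_4=0$. The divisor $-K_Y=r\xi+H$ is ample. By the
base point free theorem, $\xi=f^*A$ for an extremal contraction $f:Y\to Z$ of
fibre type and an ample Cartier divisor $A$ on $Z$. We have $Rf_*\cO_Y=\cO_Z$, and
$Z$ has rational singularities \cite[I, \S7]{Kol}. By Serre duality on $Y$,
\begin{equation}\label{duality}
H^1(Y,K_Y+j\xi)\cong H^{r+2}(Z,-jA)^\vee\quad\text{for all $j$.}
\end{equation}
For $j=r+1$ the left side is $H^1(\cE(-1))$. Hence $\dim Z=r+2$. A general fibre
$T$ of $f$ is then a smooth rational curve with $H\cdot T=-K_Y\cdot T=2$. Put
$\delta=A^{r+2}$, so that $\sigma_3=2\delta>0$. By \eqref{big} and \eqref{V2},
$H^q(\cE(-1))=0$ for $q\neq 1$.

We claim that $A$ generates the class group of $Z$. Let $D\subset Z$ be a prime
divisor, and let $D'\subset Y$ be a prime divisor with $f(D')=D$. Since
$D'\cdot T=0$, we have $D'\sim k\xi$ for some $k$. Hence $D'=f^*D''$ with
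$D''\in|kA|$. The divisor $D''$ has support $D$, and it is reduced because $D'$
is. So $D=D''$, which proves the claim.

In particular $-K_Z\sim iA$ for an integer $i$. Thus $Z$ has rational Gorenstein,
hence canonical, singularities. The right side of \eqref{duality} is
$H^0(Z,(j-i)A)$. The left side vanishes for $j\leq 0$ by Kodaira's theorem, for
$0<j<r$ by vanishing along the fibres of $Y\to\Q^4$, and for $j=r$ because
$H^1(\cO(-1))=0$. It does not vanish for $j=r+1$. Therefore $i=r+1=\dim Z-1$, and
$h^1(\cE(-1))=1$.

Now \eqref{RR4} reads $(a-2)(a-3)+(b-2)(b-3)=12$. Its solutions with
$0\leq a\leq b$ are
\[(0,0),\quad(0,5),\quad(2,6),\quad(3,6),\quad(5,5).\]
We have three further constraints.
\begin{enumerate}
\item[(i)] $(a+b)^2\geq 12\delta$. This is the Hodge inequality
$\sigma_2^2\geq\sigma_1\sigma_3$.
\item[(ii)] $\delta$ divides $a$ and $b$. Indeed, for a plane $\Pi\subset\Q^4$ we
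have $s_2\cdot\Pi=A^{r+1}\cdot f_*[\PP(\cE|_\Pi)]$, and the divisor class
$f_*[\PP(\cE|_\Pi)]$ is a multiple of $A$.
\item[(iii)] $a+b\leq 4\delta$. Indeed, let $B\subset Z$ be a general complete
intersection curve. Then $\Sigma=f^{-1}(B)$ is a smooth surface, fibred in
rational curves over the smooth curve $B$, so $K_{\Sigma/B}^2\leq 0$. Since
$K_Y-f^*K_Z=\xi-H$, this says that
$(\xi-H)^2\xi^{r+1}=\sigma_2-2\sigma_3\leq 0$.
\end{enumerate}
By (i), $(a,b)\neq(0,0)$. Then $\delta\geq 2$ by (iii), and (ii) gives
$\delta=5,2,3,5$ for the four other solutions. The solution $(0,5)$ now violates
(i). Finally, $|A|$ has no base points by Theorem~\ref{ladder}, so $\cE$ is
globally generated.
\end{proof}

\begin{prop}\label{identify}
If the bundle $\cE$ in Proposition~\ref{conic} is normalized, then
$\cE\cong(\Sym^2\cS)^\dagger$, or $\cE$ is a bundle in Case (6) or (7) of
Theorem~\ref{main2}.
\end{prop}
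\begin{proof}
Put $\cN=\cE^\dagger$. The bundle $\cE(-4)$ is acyclic: $H^0$ vanishes by
Proposition~\ref{conic}, $H^1$ and $H^2$ vanish by \eqref{dual} and \eqref{V1},
and $H^3$ and $H^4$ vanish because $\cE$ is normalized. From \eqref{diff} and the
identity $c_3h=\sigma_3-6\sigma_2+54$ we obtain the following values.
\[\begin{array}{c|cccc}
(a,b)&\chi_2&\chi_3&r&c_3h\\\hline
(2,6)&0&0&7&10\\
(3,6)&0&1&4&6\\
(5,5)&-1&0&4&4
\end{array}\]
Since $h^1(\cE(-1))=1$, every element of $H^1(\cE(-2))$ is annihilated by five
independent linear forms. If $H^1(\cE(-2))\neq 0$, then $\cE$ is in Case (6) by
Lemma~\ref{Koszul}. So assume that $H^1(\cE(-2))=0$.

As $s_3(\cN)=c_3(\cE)\neq 0$, we have $H^2(\cN(-1))=0$ by \eqref{V2}. By
\eqref{dual} we have $\chi(\cN(-1))=-\chi_3\leq 0$, so $H^0(\cN(-1))=0$ by
\eqref{big} and \eqref{V2}. Using \eqref{dual} again, we find that $\cE(-2)$ and
$\cE(-3)$ have cohomology only in degree two. Hence $(a,b)\neq(5,5)$, the bundle
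$\cE(-2)$ is acyclic, and $h^2(\cE(-3))=\chi_3$. Take the non-split extension
\[0\to\cE\to\cE'\to\cO(1)\to 0 .\]
Then $\cE'(-t)$ is acyclic for $t=1,2,4$, and $\cE'(-3)$ has the same cohomology
as $\cE(-3)$.

Suppose that $(a,b)=(2,6)$. By Theorem~\ref{ACMbundles}, $\cE'$ is a sum of
spinor bundles. It has $c_1=4$ and $|a-b|=4$, so $\cE'\cong\cS'^{\oplus 4}$ for one
of the two spinor bundles $\cS'$. If the four components of $\cE'\to\cO(1)$ were
linearly dependent, $\cE$ would be the sum of $\cS'$ and a nef bundle with
$c_1=2$. Then $H^1(\cE(-1))$ would vanish by \eqref{V1}. So $\cE'\to\cO(1)$ is
the evaluation map, and $\cE\cong(\Sym^2\cS'')^\dagger$ by \eqref{kernel}.

Suppose that $(a,b)=(3,6)$. Put $\cT=\cO(1)^\dagger$. The sequence
$0\to\cO(-1)\to\cO^{\oplus 6}\to\cT\to 0$ shows that the only non-zero cohomology
group of $\cT(-1),\dots,\cT(-4)$ is $H^3(\cT(-3))\cong H^4(\cO(-4))$. Since
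$\cE'(-4)$ is acyclic, it also shows that
\[\Ext^1(\cE',\cT)\cong\Ext^2(\cE',\cO(-1))\cong H^2(\cE'(-3))^\vee\cong K .\]
Let $0\to\cT\to\cE''\to\cE'\to 0$ be the non-split extension. By Serre duality,
the connecting map $H^2(\cE'(-3))\to H^3(\cT(-3))$ is an isomorphism. So
$\cE''(-1),\dots,\cE''(-4)$ are acyclic. Since $\cE''$ has $c_1=5$ and $|a-b|=3$,
Theorem~\ref{ACMbundles} gives $\cE''\cong\cS'^{\oplus 4}\oplus\cS''$. Thus $\cE$
is the cohomology of a monad $\cT\to\cS'^{\oplus 4}\oplus\cS''\to\cO(1)$.

The kernel of the second map is an extension of $\cE$ by $\cT$, so it is nef.
Suppose that the four components $\cS'\to\cO(1)$ are linearly dependent. Then
this kernel has a direct summand
$\cK=\ker(\cS'^{\oplus 3}\oplus\cS''\to\cO(1))$. The nef bundle $\cK$ has $c_1=3$,
$H^1(\cK(-1))\neq 0$ and $|a-b|=2$, contrary to Proposition~\ref{conic}.
Therefore $\cE$ is in Case (7).
\end{proof}

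\section{The remaining cases with $c_1\leq 3$}\label{rest}
\begin{proof}[Proof of Theorem~\ref{main1}~(1)]
After adding copies of $\cO(1)$, we may assume that $c_1=3$. For $n=3$, apply
Theorem~\ref{FHI} if $\cE$ is big and Proposition~\ref{nonbig} if it is not. Let
$n\geq 4$. Every point lies on a smooth hyperplane section, on which $\cE$ is
globally generated by induction. So $\cE$ is globally generated if
$H^1(\cE(-1))=0$. Otherwise $n=4$ by \eqref{V1}, and Proposition~\ref{conic}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The condition is sufficient by Lemma~\ref{exist}. For the converse, by
Theorem~\ref{main1}~(1) and \eqref{normal}, it is enough to show that a normalized
bundle $\cE$ with $c_1\leq 3$ is a sum of the bundles $\cF$ and $\cF^\dagger$. By
the Krull--Schmidt theorem we may add copies of $\cO(1)$ and assume that $c_1=3$.
Put $\cN=\cE^\dagger$. We are free to exchange $\cE$ and $\cN$.

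Suppose first that $c_3(\cE)h^{n-3}=0$. If $r=1$, then $\cE\cong\cO(3)$. If
$r\geq 2$, then $r-2$ general sections are independent everywhere, since their
degeneracy locus has class $c_3(\cE)$. The quotient $\cE'$ is a nef bundle of rank
two with $c_1=3<n$, so $\PP(\cE')$ is Fano. By Theorem~\ref{APW}, $\cE'$ is a sum
of line bundles, $\cS(1)$ or $\cC(2)$. In each case $H^1(\cE'^\vee)=0$, so
$\cE\cong\cE'\oplus\cO^{\oplus r-2}$. As $\cE$ has no trivial summand, we are done.

We may now assume that $c_3(\cE)h^{n-3}$ and $c_3(\cN)h^{n-3}$ are both non-zero.
Choose smooth linear sections $\Q^4\subset\Q^5\subset\dots\subset\Q^n$.

Suppose that $H^1(\cE(-1)|_{\Q^4})\neq 0$. If $n=4$, we are done by
Proposition~\ref{identify}. If $n\geq 5$, then $a=b$, because all planes in $\Q^5$
have the same class. By Proposition~\ref{conic}, the Segre classes
$s_1,\dots,s_4$ of $\cE|_{\Q^5}$ are $3h$, $5h^2$, $5h^3$ and $0$. Also $s_5=0$,
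because $s_5$ and $s_1s_4-s_5$ are Schur polynomials. Hence
\[c(\cE|_{\Q^5})=\frac{1}{1-3h+5h^2-5h^3}=1+3h+4h^2+2h^3+h^4+13h^5 .\]
The Schur polynomial $c_1c_4-c_5=-10h^5$ is negative, a contradiction.

So we may assume that $H^1(\cE(-1)|_{\Q^4})=0$, and likewise for $\cN$. We claim
that $H^q_*(\cE|_{\Q^k})=0$ for $1\leq q\leq k-2$ and $4\leq k\leq n$. For $k=4$
this is Lemma~\ref{pair}. If it holds for $k-1$, then for every $t$ the map
\[H^q(\cE(t-1)|_{\Q^k})\to H^q(\cE(t)|_{\Q^k})\]
is surjective for $1\leq q\leq k-3$ and injective for $q=k-2$. These groups vanish
for $|t|\gg 0$, so the claim holds for $k$. Lemma~\ref{split} now completes the
proof.
\end{proof}

\section{The case where $c_1\geq 4$}\label{sharp}
We prove Theorem~\ref{main1}~(3). It is enough to find, on $\Q^3$ and on $\Q^4$, a
globally generated bundle $\cF$ with $c_1=4$ and $H^1(\cF)\neq 0$. Indeed, take a
non-split extension $0\to\cF\to\cE\to\cO\to 0$. The bundle $\cE$ is nef, and all
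its sections lie in $\cF$. Then $\cE\oplus\cO(d-4)$ is the required bundle.
Extensions of this kind appear on the quadric surface in Ohno's list; see
\cite[Theorem 2.2~(12)]{Oh3}.

\subsection{Suppose that $n=3$}
Four quadratic forms without a common zero on $\Q^3$ define a morphism
$\psi:\Q^3\to\PP^3$. The bundle $\cF=\psi^*(\Omega_{\PP^3}(2))$ is globally
generated, and it is the kernel of $\cO(2)^{\oplus 4}\to\cO(4)$. Hence $c_1=4$,
and $H^1(\cF)$ is the part of degree four of the quotient of $K[x_0,\dots,x_4]$ by
a regular sequence of five quadratic forms. This ring has Hilbert series
$(1+t)^5$, so $h^1(\cF)=5$.

\subsection{Suppose that $n=4$}
We use the bundle on $\PP^4$ of Abo, Decker and Sasakura \cite{ADS}. It is known
to be globally generated \cite{ACM}, but we include a short verification. Let
$\dim V=5$ and $\cT=V\otimes\cO/\cO(-1)=T_{\PP^4}(-1)$. Choose $v\in V$ and
$\omega\in\bigwedge^2V$ with $v\wedge\omega\wedge\omega\neq 0$. The map
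\begin{equation}\label{surj}
(\omega,\pm v):\ \cT\oplus\textstyle\bigwedge^2\cT\to\bigwedge^3\cT
\end{equation}
is surjective. Indeed, at the point given by $x\in V$, put
$V'=V/\langle x,v\rangle$. We need $\omega\wedge V'=\bigwedge^3V'$. This holds
because the image of $\omega$ in $\bigwedge^2V'$ is non-degenerate if $\dim V'=4$
and non-zero if $\dim V'=3$. Now consider the complex
\[\cT\xrightarrow{(v,\,\omega)}\textstyle\bigwedge^2\cT\oplus\bigwedge^3\cT
\xrightarrow{(\omega,\,-v)}\bigwedge^4\cT=\cO(1).\]
The first map is the transpose of \eqref{surj}, up to a twist, and the second map
is surjective by \eqref{surj}. So this is a monad. Its cohomology $\cG$ has
$c_1=4$.

The monad is a quotient of the corresponding complex of trivial bundles, with $V$
in place of $\cT$. The kernel is the twist by $\cO(-1)$ of a complex
$\cO\to\cT\oplus\bigwedge^2\cT\to\bigwedge^3\cT$ whose last map is \eqref{surj}. The
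long exact sequence of cohomology sheaves shows that $\cG$ is a quotient of a
trivial bundle. Moreover $(\bigwedge^j\cT)(-1)\cong\Omega_{\PP^4}^{4-j}(4-j)$ is
acyclic for $j=1,2,3$, so $h^1(\cG(-1))=1$. Therefore $\cF=\pi_p^*\cG$ is globally
generated with $c_1=4$, and
\[H^1(\cF)=H^1(\cG)\oplus H^1(\cG(-1))\neq 0 .\]
This completes the proof of Theorem~\ref{main1}.\qed

\end{document}
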